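\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{{\rm I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp boundary Schauder estimates]{Sharp boundary Schauder estimates for fully nonlinear integro-differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove boundary estimates for Isaacs equations of order $2s$ whose kernels $\mu(x,y/|y|)|y|^{-n-2s}$ depend on $x$ and may be rough in the angular variable. If the kernels and the data are $C^\gamma$ in $x$ and the domain is $C^{1+s+\gamma}$, then $u/d^s\in C^{s+\gamma}(\overline\Omega)$, under an explicit condition on the angular regularity which we show to be necessary. This holds in the whole range of $\gamma$ that Ros-Oton and Serra obtained for flat boundaries and kernels independent of $x$, and it is uniform as $s\uparrow1$.

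We also prove their conjecture that the class $\mathcal L_*$ of stable operators is the largest scale invariant subclass of $\mathcal L_0$ with this boundary regularity.
\end{abstract}

\maketitle

\section{Introduction and results}

The subject of this article is the boundary behavior of solutions to nonlocal Bellman and Isaacs equations with variable and rough kernels.

Caffarelli and Silvestre \cite{CS,CS2,CS3} built the interior theory of such equations around the class $\mathcal L_0$ of operators
\[
Lu(x)=(1-s)\int_{\R^n}\left(\frac{u(x+y)+u(x-y)}2-u(x)\right)\frac{k(y)}{|y|^{n+2s}}\,dy,
\]
with $k$ even and $0<\lambda\le k\le\Lambda$. See \cite{Kr,Se,JX} for further interior estimates with rough or $x$-dependent kernels.

At the boundary, the quantity to be estimated is $u/d^s$, where $d$ is the distance to the complement of the domain. Ros-Oton and Serra \cite{RS} did this for the subclass $\mathcal L_*$ in which $k(y)=\mu(y/|y|)$. They found a small exponent $\bar\alpha>0$ such that solutions with $C^\gamma$ right hand side and zero exterior data satisfy
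\begin{equation}\label{goal}
u/d^s\in C^{s+\gamma}\qquad\text{for}\quad 0<\gamma<1-s+\bar\alpha,\quad s+\gamma\ne1,
\end{equation}
in the following two situations. In both, the kernels do not depend on $x$.
\begin{itemize}
\item The boundary is flat and $\mu\in C^\gamma(S^{n-1})$ \cite[Theorem 1.2]{RS}.
\item The domain is $C^{2,\gamma}$, $\mu\in C^{1,\gamma}(S^{n-1})$, and $\gamma\le s$ \cite[Theorem 1.3]{RS}.
\end{itemize}
They conjectured that no larger scale invariant subclass of $\mathcal L_0$ has this property.

In $C^{1,\alpha}$ domains, the same authors proved $u/d^s\in C^\alpha$ for nonlinear equations when $\alpha<\bar\alpha$ \cite{RS3}. The other estimates of order $s+\gamma$ that we know in the literature concern linear operators with regular kernels. Grubb \cite{Gr} treated smooth pseudodifferential operators in smooth domains, and Abels and Grubb \cite{AG} allowed $C^{1+\tau}$ domains and $C^\tau$ dependence on $x$, with $\tau>2s$. Abatangelo and Ros-Oton \cite{AR} reached $C^{1+s+\gamma}$ domains for a single operator in $\mathcal L_*$ with $\mu\in C^{2(s+\gamma)+3}$. For linear operators outside $\mathcal L_*$ solutions are still $C^s$ \cite{RW,GR}, but $u/d^s$ may be discontinuous \cite{RW}.

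Here we prove \eqref{goal} for fully nonlinear equations with $x$-dependent kernels, in $C^{1+s+\gamma}$ domains, and without the restriction $\gamma\le s$. We determine exactly how much angular regularity is needed, and we prove the conjecture on $\mathcal L_*$.

\subsection{The operators and the domains}

For any even $\mu\in L^\infty(S^{n-1})$, of any sign, we write $L_\mu$ for the operator above with $k(y)=\mu(y/|y|)$. We consider
\begin{equation}\label{I}
\I(u,x)=\inf_b\sup_a\bigl(L_{ab}u(x)+c_{ab}(x)\bigr),\qquad L_{ab}u(x)=L_{\mu_{ab}(x,\cdot)}u(x),
\end{equation}
where the functions $\mu_{ab}(x,\cdot)$ are even and satisfy
\begin{equation}\label{mu}
\lambda\le\mu_{ab}\le\Lambda,\qquad \|\mu_{ab}(x,\cdot)-\mu_{ab}(x',\cdot)\|_{L^\infty}\le H|x-x'|^\gamma,\qquad \|\mu_{ab}(x,\cdot)\|_{C^\delta}\le H .
\end{equation}
Here $\delta\in[0,1)$, and $C^\delta$ means $L^\infty$ when $\delta=0$. Solutions are understood in the viscosity sense of \cite{CS,CS2}.

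For $\kappa\in(0,2)$, the space $C^{1+\kappa}$ is $C^{1,\kappa}$ if $\kappa\le1$ and $C^{2,\kappa-1}$ if $\kappa>1$. Given a bounded $C^{1+\kappa}$ domain $\Omega$, we let $d$ be a regularized distance:
\begin{equation}\label{d}
d=\rho_+,\qquad \rho\in C^{1+\kappa}(\R^n),\qquad \Omega=\{\rho>0\},\qquad \nabla\rho\ne0\ \text{ on }\partial\Omega .
\end{equation}
Two such functions differ by a positive factor which is $C^\kappa$, and in general no better. Thus \eqref{goal} can hold for all of them only if $\kappa\ge s+\gamma$, and then it does not depend on the choice of $d$.

\subsection{Main result}

We fix $s_0\in(0,1)$. The exponent $\bar\alpha\in(0,s_0)$ is that of \cite{RS}. It depends only on $n$, $s_0$, $\lambda$, $\Lambda$, and its defining properties are recalled in Theorem \ref{known}. The domain and the kernels are linked by the condition
\begin{equation}\label{star}
s+\gamma\le\beta_*:=\frac{\min\{\kappa,1\}}{1+\min\{\kappa,1\}}\,(1+2s+\delta),\quad\text{with strict inequality if } s+\gamma=\kappa<1 .
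\end{equation}

\begin{thm}\label{main}
Let $s\in[s_0,1)$ and $\gamma\in(0,1-s+\bar\alpha)$, with $s+\gamma\neq1$. Let $\kappa\in[s+\gamma,2)$ and $\delta\in[0,1)$ satisfy \eqref{star}. Let $\Omega$ and $d$ be as in \eqref{d}, and $\I$ as in \eqref{I}-\eqref{mu}. Suppose that $u\in C(\R^n)$ solves
\[
\I(u,x)=f\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^n\setminus\Omega,
\]
where $f$ and all $c_{ab}$ have $C^\gamma(\overline\Omega)$ norm at most $C_0$. Then
\[
\|u/d^s\|_{C^{s+\gamma}(\overline\Omega)}\le CC_0,
\]
with $C$ depending only on $n,s,\gamma,\kappa,\delta,\lambda,\Lambda,H$ and $d$. If $\gamma<\bar\alpha$, $\kappa\ge1+\gamma$ and $2\gamma\le1+\delta$, so that the hypotheses hold for all $s$ near $1$, then $C$ stays bounded as $s\uparrow1$.
\end{thm}

In the roughest admissible domains, $\kappa=s+\gamma$, condition \eqref{star} becomes
\[
\delta>\gamma-s\quad\text{if } s+\gamma<1,\qquad\qquad \delta\ge2\gamma-1\quad\text{if } s+\gamma>1 .
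\]
Hence it is always enough that $\mu_{ab}$ be $C^\gamma$ in both variables, and no angular regularity is needed if $\gamma<\min\{s,\frac12\}$. The regularity in $x$ required of the kernels is only that of $f$, as in the second order theory \cite{SS}. We do not improve the exponent $\bar\alpha$ and, like \cite{RS}, we leave out the case $s+\gamma=1$.

There is also a local version. Throughout the paper we set $\Delta_hw=w(\cdot+h)-w$ and
\[
\omega(x)=(1+|x|)^{-n-2s},\qquad \|w\|_\omega=\int_{\R^n}|w|\,\omega,\qquad [w]_\tau=\sup_{0<|h|\le1}\frac{\|\Delta_hw\|_\omega}{|h|^\tau}.
\]
We also write $\R^n_+=\{x_n>0\}$ and $B_r^+=B_r\cap\R^n_+$.

\begin{thm}\label{local}
Let the exponents, $\Omega$, $d$ and $\I$ be as in Theorem \ref{main}. Suppose that $u\in L^\infty(\R^n)\cap C(B_1)$ solves $\I(u,x)=f$ in $\Omega\cap B_1$ and vanishes in $B_1\setminus\Omega$, where $f$ and all $c_{ab}$ have $C^\gamma(\Omega\cap B_1)$ norm at most $C_0$. Then, with $C$ as in Theorem \ref{main},
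\[
\|u/d^s\|_{C^{s+\gamma}(\overline\Omega\cap B_{1/2})}\le C\bigl(C_0+\|u\|_{L^\infty(\R^n)}+[u]_{(\gamma-\delta)_+}\bigr).
\]
If $d=(x_n)_+$ in $B_1$, then condition \eqref{star} can be dropped.
\end{thm}

For $\delta\ge\gamma$ the last term is controlled by $\|u\|_{L^\infty}$, so this contains \cite[Theorem 1.2]{RS}.

\subsection{Optimality}

In curved domains, \eqref{star} is necessary even for linear translation invariant equations. This includes the strict inequality at the endpoint.

\begin{thm}\label{sharp}
Let $n\ge2$ and $s,\gamma\in(0,1)$, with $s+\gamma\neq1$. Let $\kappa\in[s+\gamma,2)$ and $\delta\in[0,1)$, and assume that \eqref{star} fails. Then there is a bounded $C^{1+\kappa}$ domain $\Omega$, which is $C^\infty$ if $\kappa\ge1$, and there are even functions $\mu$ arbitrarily close to $1$ in $C^\delta(S^{n-1})$, for which the solution of
\[
L_\mu u=-1\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^n\setminus\Omega
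\]
satisfies $u/d^s\notin C^{s+\gamma}(\overline\Omega)$.
\end{thm}

\subsection{Maximality of the class $\mathcal L_*$}

A class $\mathcal L\subset\mathcal L_0$ is scale invariant if it is preserved by the maps $k\mapsto k(R\,\cdot)$, $R>0$. Its extremal operators are $M^+_{\mathcal L}=\sup_{L\in\mathcal L}L$ and $M^-_{\mathcal L}=\inf_{L\in\mathcal L}L$. The next result settles the conjecture of \cite{RS}.

\begin{thm}\label{maximal}
For a nonempty scale invariant class $\mathcal L\subset\mathcal L_0$, the following are equivalent.
\begin{itemize}
\item[(i)] In every bounded smooth domain $\Omega$, the solutions of $M^+_{\mathcal L}u=-1$ and of $M^-_{\mathcal L}u=-1$ that vanish outside $\Omega$ satisfy $u/d^s\in C^s(\overline\Omega)$.
\item[(ii)] $\mathcal L\subset\mathcal L_*$.
\end{itemize}
\end{thm}

\subsection{Ingredients of the proof}

We follow the blow-up scheme of \cite{Se,RS}. One subtracts $Pd^s$ from $u$, with $P$ affine, rescales at a boundary point, and applies a Liouville theorem. Three points need new arguments.

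The first is the $C^\gamma$ regularity of $L(d^s)$. In \cite{RS,AR} it is obtained by flattening the boundary and expanding the kernel, which costs derivatives of $\mu$. We compare $d^s$ instead with a combination of three exact solutions, one in a half-space and two in ellipsoids. The error is a second order difference with respect to the defining function, and estimating it scale by scale produces the exponent $\beta_*$.

The second is the tail of the blow-up sequence. The rescaled functions grow like $|x|^{2s+\gamma}$, so the operators can only be applied to their increments. We control these increments in $L^1$ rather than pointwise. In $L^1$ one can reach any order $t<1$, because $d^{-t}$ is integrable, and no angular regularity is used. Weighted interior estimates are integrated in a related way in \cite{RV}.

The third is the dependence on $x$. Increments of $u$ no longer satisfy an equation, and the error made by freezing the kernels has exactly the critical size. We show that it still vanishes along the blow-up sequence, because it is dominated by the largest scales.

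Section \ref{sec-Lds} deals with $L(d^s)$. Section \ref{sec-comp} contains a compactness lemma and an interior estimate, Section \ref{sec-inc} the bounds on increments, and Section \ref{sec-liou} the Liouville theorem. Theorems \ref{main} and \ref{local} are proved in Section \ref{sec-bdry}, Theorem \ref{sharp} in Section \ref{sec-sharp}, and Theorem \ref{maximal} in Section \ref{sec-max}.

\subsection*{Conventions}
We set
\[
\beta=s+\gamma,\qquad p=2s+\gamma,\qquad \gamma_*=\beta_*-s,\qquad M^\pm=M^\pm_{\mathcal L_*},
\]
and $\|P\|=|P(0)|+|\nabla P|$ for affine $P$. We fix a radial $\chi\in C^\infty_c(B_2)$ with $0\le\chi\le1$ and $\chi=1$ in $B_1$. Since $1+\kappa>2s$, a mollification shows that $C^{1+\kappa}$ functions may be used as test functions and may be subtracted from viscosity solutions.

All constants in Sections \ref{sec-Lds}--\ref{sec-bdry} are bounded as $s\uparrow1$ in the regime described in Theorem \ref{main}. To obtain this in compactness arguments, we allow orders $s_m$ that are either constant or tend to $1$, and we omit the index $m$ from $s$ and from the exponents. For $s=1$, $L_\mu w$ stands for the limit $\frac14\int_{S^{n-1}}\partial_{\theta\theta}w\,\mu(\theta)\,d\theta$.

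\section{Regularity of $L(d^s)$}\label{sec-Lds}

This section is devoted to the following estimate, which is where \eqref{star} comes from.

\begin{prop}\label{Lds}
Let $s,\gamma\in(0,1)$ with $s+\gamma\neq1$, and let $\kappa\in[s+\gamma,2)$ and $\delta\in[0,1)$ satisfy \eqref{star}. Then, for all even $\mu\in C^\delta(S^{n-1})$ and all affine $P$,
\[
\|L_\mu(Pd^s)\|_{C^\gamma(\overline\Omega)}\le C\|\mu\|_{C^\delta}\|P\| .
\]
\end{prop}

\subsection{Exact solutions}

In polar coordinates,
\begin{equation}\label{polar}
L_\mu w(x)=\frac{1-s}2\int_{S^{n-1}}\mu(\theta)\ {\rm PV}\!\!\int_\R\frac{w(x+t\theta)-w(x)}{|t|^{1+2s}}\,dt\,d\theta .
\end{equation}
As in \cite{RS,RS2}, this turns one-dimensional identities into identities for $L_\mu$.

\begin{lem}\label{exact}
Let $\mu\in L^\infty(S^{n-1})$ be even.
\begin{itemize}
\item[(a)] If $P$ is affine, then $L_\mu\bigl(P\,(x_n)_+^{s-1}\bigr)=0$ in $\R^n_+$. Consequently, $L_\mu$ annihilates in $\R^n_+$ the function $(x_n)_+^s$, the first derivatives of $P\,(x_n)^s_+$, and the increments $\Delta_h(P\,(x_n)_+^s)$ with $h_n\ge0$.
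\item[(b)] If $q$ is a quadratic polynomial with negative definite Hessian, then $L_\mu(q_+^s)$ is constant in $\{q>0\}$.
\end{itemize}
\end{lem}

\begin{proof}
The function in (a) has finite norm $\|\cdot\|_\omega$, so \eqref{polar} applies. On each line with $\theta_n\neq0$ it is a linear combination of $(x_n)_+^{s-1}$ and $(x_n)_+^s$, and both are $s$-harmonic on the half-line. In (b), $q(x+t\theta)=A(\theta)\bigl(R^2-(t-t_0)^2\bigr)$, where $A(\theta)$ does not depend on $x$. By Getoor's identity \cite{Ge}, $(-\Delta)^s_\R(R^2-t^2)^s_+=\Gamma(1+2s)$ in $(-R,R)$, for every $R$.
\end{proof}

\subsection{The estimate at one scale}

Assume $\|\mu\|_{C^\delta}\le1$. Let $K$ be the kernel of $L_\mu$, and set
\[
K_r(y)=K(y)\bigl(\chi(y/r)-\chi(2y/r)\bigr)=r^{-n-2s}K_1(y/r).
\]
Then $K_1$ is supported in $B_2$ and bounded in $C^\delta(\R^n)$. Let $\mathcal U$ be the convex set of functions $\phi$ with $\|\phi-y_n\|_{C^{1,\delta}(B_6)}\le\frac12$. Given $x,x'\in B_3$, put $\sigma=|x-x'|$ and
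\[
D(\phi)=\int\bigl(\phi^s_+(x+y)-\phi^s_+(x'+y)\bigr)K_1(y)\,dy .
\]

\begin{lem}\label{onescale}
Let $\phi$, $\phi+\psi_1$, $\phi+\psi_2$ and $\phi+\psi_1+\psi_2$ belong to $\mathcal U$, with $\|\psi_i\|_{C^{1,\delta}(B_6)}\le\eps$. Then
\begin{align*}
|D(\phi+\psi_1)-D(\phi)|&\le CJ_1(\eps,\sigma),\\
|D(\phi+\psi_1+\psi_2)-D(\phi+\psi_1)-D(\phi+\psi_2)+D(\phi)|&\le CJ_2(\eps,\sigma),
\end{align*}
where
\[
J_i(\eps,\sigma)=\int_0^6\tau^{1+s+\delta}\min\{1,\eps/\tau\}^i\,\min\{1,\sigma/\tau\}\,\frac{d\tau}\tau .
\]
\end{lem}

\begin{proof}
Choose $\Theta\in C_c^\infty((1,2))$ with $\int\Theta=0$ and $\int\Theta(t)\,t^{-1-s}dt=1$. A multiple of the derivative of a nonnegative bump will do. We have the Calder\'on-type formula $t_+^s=\int_0^\infty\tau^s\Theta(t/\tau)\frac{d\tau}\tau$. Hence
\[
D(\phi)=\int_0^6\tau^s\bigl(F_\tau(\phi,x)-F_\tau(\phi,x')\bigr)\frac{d\tau}\tau,\qquad F_\tau(\phi,x)=\int\Theta\Bigl(\frac{\phi(x+y)}\tau\Bigr)K_1(y)\,dy .
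\]

If $\phi\in\mathcal U$, $l\le3$, and $g\in C^\delta(\R^n)$ is supported in $B_2$, then
\begin{equation}\label{layer}
\Bigl|\int\Theta^{(l)}\Bigl(\frac{\phi(x+y)}\tau\Bigr)g(y)\,dy\Bigr|\le C\tau^{1+\delta}\|g\|_{C^\delta}.
\end{equation}
Indeed, on each line parallel to $e_n$ we may use $t=\phi(x+y)$ as a variable. The integral over the line becomes $\int\Theta^{(l)}(t/\tau)G(t)\,dt$, where $G=g/\partial_n\phi$ satisfies $\|G\|_{C^\delta(\R)}\le C\|g\|_{C^\delta}$. This proves \eqref{layer} for $\delta=0$. For $\delta>0$ we first replace $G$ by $G-G(0)$, using that $\Theta^{(l)}$ has zero mean.

Now differentiate $F_\tau(\phi+a_1\psi_1+a_2\psi_2,x)$, for $a_1,a_2\in[0,1]$, at most once in each of $a_1$, $a_2$ and $x$. Suppose that $i$ of the derivatives are in $(a_1,a_2)$ and $j$ are in $x$. The result is a sum of integrals as in \eqref{layer}, multiplied by $\tau^{-l}$, with $l\le i+j$ and $\|g\|_{C^\delta}\le C\eps^i$. It is therefore bounded by $C\tau^{1+\delta}(\eps/\tau)^i\tau^{-j}$. For each $\tau$, we bound each finite difference either by the corresponding derivative or by the triangle inequality, whichever is better. This gives the lemma.
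\end{proof}

\subsection{Summing over scales}

\begin{proof}[Proof of Proposition \ref{Lds}]
We may assume $\|\mu\|_{C^\delta}\le1$. An affine function of norm one is the difference of two affine functions of bounded norm that are at least $1$ near $\overline\Omega$. For such a function $P$ we have $Pd^s=(P^{1/s}d)^s$, and $P^{1/s}d$ is again as in \eqref{d}, with uniform bounds. So we may take $P=1$.

If $\beta<1$, we replace $\kappa$ by $\min\{\kappa,1\}$, and then $\delta$ by $\min\{\delta,(\kappa-3s/2)_+\}$. This preserves \eqref{star}, since for $\kappa\le1$ the inequality $2s+\delta>\kappa$ implies $\beta_*>\kappa$. We are left with two cases:
\[
\text{(I)}\quad \beta<1,\ \ \delta\le\kappa\le1,\ \ s+\delta<1;\qquad\qquad\text{(II)}\quad 1<\beta\le\kappa .
\]

\emph{Step 1: the model.} Fix a boundary point. After a rigid motion, and multiplying $\rho$ by a constant, we may assume that it is the origin and that $\nabla\rho(0)=e_n$. We will show that, for all small $h>0$,
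\begin{equation}\label{whitney}
|L_\mu d^s(x)-L_\mu d^s(x')|\le C\ell^\gamma\qquad\text{for } x,x'\in B_h(4he_n),\quad \ell:=|x-x'| .
\end{equation}
In case (I) let $\Phi=(x_n)_+^s$. In case (II) let $Q(x)=\frac12x\cdot D^2\rho(0)x$ and $N(x)=-(1+|D^2\rho(0)|)|x|^2$, and let
\[
\Phi=(x_n)^s_++(x_n+Q+N)^s_+-(x_n+N)_+^s .
\]
By Lemma \ref{exact}, $L_\mu\Phi$ is constant in $B_h(4he_n)$. Thus it suffices to prove \eqref{whitney} for $w=d^s-\Phi$. Note that in case (II)
\begin{equation}\label{wII}
w=\bigl[\rho^s_+-(x_n+Q)^s_+\bigr]-\bigl[(x_n+Q+N)^s_+-(x_n+Q)^s_+-(x_n+N)^s_++(x_n)_+^s\bigr].
\end{equation}
Set $\rho_r(y)=\rho(ry)/r$. In $C^{1+\kappa}(B_8)$ we have
\begin{equation}\label{rhor}
\rho_r=y_n+O(r^\kappa)\quad\text{in case (I)},\qquad \rho_r=y_n+rQ+O(r^\kappa)\quad\text{in case (II)}.
\end{equation}

\emph{Step 2: very small and very large scales.} Let $r_0$ be a small constant, and let $r$ run over the numbers $2^jh\le r_0$ with $j\ge1$. We split
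\[
L_\mu w=L^hw+\sum_rK_r*w+K^\infty*w,
\]
where $|K^\infty|\le C\omega$ and
\[
L^hw(x)=\int\Bigl(\frac{w(x+y)+w(x-y)}2-w(x)\Bigr)K(y)\chi(y/h)\,dy-w(x)\int K(y)\bigl(1-\chi(y/h)\bigr)dy .
\]
Since $\|\nabla w\|_\omega\le C$, the function $K^\infty*w$ is Lipschitz in $B_1$.

By \eqref{wII} and \eqref{rhor}, $\|w(h\,\cdot)\|_{C^{1+\kappa}(B_3(4e_n))}\le Ch^{s+\kappa}$. As $1+\kappa>2s+\gamma$, the usual H\"older estimate for an operator of order $2s$ gives
\[
|L^hw(x)-L^hw(x')|\le Ch^{\kappa-s}(\ell/h)^\gamma\le C\ell^\gamma .
\]
This is uniform as $s\uparrow1$ when $\kappa\ge1+\gamma$, because the second differences of a $C^{2,\gamma}$ function are $O(|y|^2)$ in $C^\gamma$.

\emph{Step 3: intermediate scales.} Since $K_r*d^s(x)=r^{-s}\bigl(K_1*(\rho_r)^s_+\bigr)(x/r)$, and similarly for $\Phi$, Lemma \ref{onescale} and \eqref{wII}-\eqref{rhor} give
\[
|K_r*w(x)-K_r*w(x')|\le Cr^{-s}\cdot\begin{cases}J_1(r^\kappa,\ell/r)&\text{in case (I)},\\ J_1(r^\kappa,\ell/r)+J_2(r,\ell/r)&\text{in case (II)}.\end{cases}
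\]
We must sum this over $r$, and all terms have $r\ge\ell$.

In case (I), $s+\delta<1$ implies $J_1(\eps,\sigma)\le C\min\{\eps\sigma^{s+\delta},\eps^{s+\delta}\sigma\}$. With $r_*=\ell^{1/(1+\kappa)}$, the sum is at most
\[
C\sum_{\ell\le r\le r_*}\ell^{s+\delta}r^{\kappa-2s-\delta}+C\sum_{r>r_*}\ell\,r^{\kappa(s+\delta)-1-s}.
\]
Both summands equal $\ell^{\gamma_*}$ at $r=r_*$. The first equals $\ell^{\kappa-s}$ at $r=\ell$, and the second has a negative power of $r$. If $\kappa\ne2s+\delta$, the total is at most $C(\ell^{\kappa-s}+\ell^{\gamma_*})\le C\ell^\gamma$. If $\kappa=2s+\delta$, then $\beta_*=\kappa$, so \eqref{star} gives $\gamma<\gamma_*$. The total is then at most $C\ell^{\gamma_*}|\log\ell|\le C\ell^\gamma$.

In case (II), $\gamma_*=(1+\delta)/2$, and \eqref{star} gives $s+\delta\ge s+2\gamma-1>\gamma$. Let $q=\min\{s+\delta,\frac{1+\gamma}2\}\in(\gamma,1)$. Then $J_1(\eps,\sigma)\le C\eps\sigma^q$, and
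\[
\sum_r r^{-s}J_1(r^\kappa,\ell/r)\le C\sum_{r\ge\ell}r^\gamma(\ell/r)^q\le C\ell^\gamma .
\]
For $J_2$ we compare the sum with an integral over $r\in(0,\infty)$. In the variables $\xi=r/\tau$ and $\zeta=r\tau$ we have $r^{-s}\tau^{1+s+\delta}=\xi^{-\beta_*}\zeta^{\gamma_*}$, so the double integral factors:
\[
\sum_rr^{-s}J_2(r,\ell/r)\le C\int_0^\infty\xi^{-\beta_*}\min\{1,\xi\}^2\frac{d\xi}\xi\ \int_0^\infty\zeta^{\gamma_*}\min\{1,\ell/\zeta\}\frac{d\zeta}\zeta\le C\ell^{\gamma_*}.
\]
We used that $\beta_*\le(3+\delta)/2<2$ and $\gamma_*<1$. This proves \eqref{whitney}.

\emph{Step 4.} Away from $\partial\Omega$, the argument of Step 2, applied to $d^s$ at a fixed scale, bounds the $C^\gamma$ norm of $L_\mu d^s$. Together with \eqref{whitney}, this bounds its $C^\gamma$ seminorm in every ball $B_{c\dist(x,\partial\Omega)}(x)$. Since $\Omega$ is a Lipschitz domain, chains of such balls give the estimate in $\overline\Omega$.
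\end{proof}

We close the section with a barrier.

\begin{lem}\label{barrier}
There is $c>0$ such that $M^+(d^{s/2})\le-c\,d^{-3s/2}$ in $\{0<d<c\}$.
\end{lem}

\begin{proof}
In the notation above, $(\rho_h)_+^{s/2}\to(y_n)_+^{s/2}$ as $h\to0$, both in $C^{1+\kappa}(B_3(4e_n))$ and in the norm $\|\cdot\|_\omega$. The convergence is uniform with respect to the boundary point. The value $M^+(y_n)_+^{s/2}(4e_n)$ is negative and continuous in $s\in[s_0,1]$; see \cite[Lemma 2.3 and Proposition 2.7]{RS}. Hence $h^{3s/2}M^+(d^{s/2})(4he_n)\le-c$ for small $h$.
\end{proof}

\section{Compactness and interior regularity}\label{sec-comp}

From here to the end of Section \ref{sec-bdry}, the exponents are as in Theorem \ref{main}, except that \eqref{star} is not assumed unless we say so.

\subsection{Known results}

An operator $\I$ is elliptic with respect to $\mathcal L_*$ if $M^-(v-w)\le\I v-\I w\le M^+(v-w)$ on test functions. A sequence $\I_m$ converges weakly to $\I$ if $\I_mw\to\I w$ uniformly in $B_{r/2}(x)$ whenever $w$ is a quadratic polynomial in $B_r(x)$ and is integrable against $(1+|y|)^{-n-2s_0}$.

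\begin{thm}\label{known}
There is $\bar\alpha\in(0,s_0)$, depending only on $n,s_0,\lambda,\Lambda$, such that the following holds for $s\in[s_0,1]$.
\begin{itemize}
\item[(a)] If $w$ is continuous in $\overline{B_1}$ and $M^+w\ge-A$ in $B_1$, with $A\geq0$, then $\sup_{B_{1/2}}w\le C(A+\|w\|_\omega)$. If also $M^-w\le A$ in $B_1$, then $\|w\|_{C^{\bar\alpha}(B_{1/2})}\le C(A+\|w\|_\omega)$.
\item[(b)] Let $\I$ be translation invariant and elliptic with respect to $\mathcal L_*$. If $v,w$ are bounded and continuous, and $\I v\ge A$ and $\I w\le A'$ in an open set, then $M^+(v-w)\ge A-A'$ there.
\item[(c)] A sequence of operators $\I_m$ as in (b), of orders $2s_m\to2s$ and with $\I_m0$ bounded, has a subsequence converging weakly to an operator as in (b). Viscosity inequalities pass to the limit under weak convergence of elliptic operators, translation invariant or not, and uniform convergence of bounded functions.
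\item[(d)] Let $w\in C(\R^n)$ vanish outside $\R^n_+$ and satisfy $M^+w\ge0\ge M^-w$ in $\R^n_+$. If $|w|\le C(1+|x|)^q$ with $q<s+\bar\alpha$, then $w$ is a multiple of $(x_n)^s_+$.
\end{itemize}
\end{thm}

Part (a) combines \cite[Theorem 5.1]{CS3} with the H\"older estimate of \cite{CS}, and (b) is \cite[Lemma 5.8]{CS}. Part (c) is \cite[Theorem 42 and Lemma 5]{CS2}; the ellipticity inequalities pass to the limit as in \cite[Section 4]{Se}. Part (d) is \cite[Proposition 5.1]{RS}. For $s=1$ all four are classical \cite{CC}, and (d) follows from Krylov's boundary estimate; see \cite{SS}.

\subsection{Truncations}

Let $\tau\in[0,\gamma]$ and let $D$ be open. We write $v\in\cS_\tau(A,D)$ if $v$ is bounded in $\R^n$, continuous in $D$, and solves $\I(v,x)=0$ in $D$ for some $\I$ as in \eqref{I}-\eqref{mu} with
\[
\sup_{a,b}\|c_{ab}\|_{L^\infty(D)}<\infty,\qquad |c_{ab}(x)-c_{ab}(x')|\le A|x-x'|^\tau\quad\text{for } x,x'\in D .
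\]
No quantitative bound on the size of $c_{ab}$ is imposed. Passing from $v$ to $v-w$ replaces $c_{ab}$ by $c_{ab}+L_{ab}w$. Condition \eqref{mu} is preserved by rigid motions and by the rescalings $x\mapsto rx$ with $r\le1$.

If $D\subset B_S$ and $w$ vanishes in the $\eps$-neighborhood of $D$, with $\eps\le1$, then for $x,x+h\in D$
\begin{equation}\label{tail}
|L_{ab}w(x+h)-L_{ab}w(x)|\le C_S\,\eps^{-n-2}\Bigl(\|\Delta_hw\|_\omega+\|\mu_{ab}(x+h,\cdot)-\mu_{ab}(x,\cdot)\|_{L^\infty}\|w\|_\omega\Bigr).
\end{equation}
Indeed, the difference equals $L_{\mu_{ab}(x,\cdot)}\Delta_hw(x)+L_{\mu_{ab}(x+h,\cdot)-\mu_{ab}(x,\cdot)}w(x+h)$, and only $|y|\ge\eps$ contributes to these integrals.

\begin{lem}\label{trunc}
Let $D\subset B_1$ be open.
\begin{itemize}
\item[(a)] Let $\eta\in C_c^\infty(B_1)$ equal $1$ in the $\eps$-neighborhood of $D$, with $0\le\eta\le1$ and $|\nabla\eta|\le C/\eps$. If $v\in\cS_\tau(A,D)$ and $\|v\|_{L^\infty}+[v]_{(\tau-\delta)_+}\le A$, then $\eta v\in\cS_\tau(C\eps^{-n-4}A,D)$.
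\item[(b)] Let $r\le1$ and $v\in\cS_\gamma(A,x_0+rD)$, with $|v(x)|\le A\min\{1,r+|x-x_0|\}^p$ in $\R^n$. Set $W=r^{-p}v(x_0+r\,\cdot)$ and $\overline W=\chi(\cdot/2)W$. Then, with $A'=C(A+[W]_\gamma)$,
\[
\overline W\in\cS_\gamma(A',D)\qquad\text{and}\qquad\|\overline W\|_{L^\infty}+[\overline W]_\gamma\le A' .
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $w=(1-\eta)v$, so that $[w]_{(\tau-\delta)_+}\le CA/\eps$. Let $K^\xi$ be the kernel of $L_{\mu_{ab}(\xi,\cdot)}$ multiplied by $1-\chi(2y/\eps)$, and let $G^\xi=K^\xi*w$. Then $L_{ab}w(x)=G^x(x)$ in $D$. We have
\[
|G^\xi|\le C\eps^{-2}A,\qquad |G^\xi-G^{\xi'}|\le C\eps^{-2}A|\xi-\xi'|^\gamma .
\]
For $|h|\le1$ we also have $|\Delta_hK^\xi|\le C\eps^{-n-3}|h|^\delta\omega$, and thus
\[
|\Delta_h^2G^\xi|=|\Delta_hK^\xi*\Delta_hw|\le C\eps^{-n-4}A|h|^\tau\quad\text{in }B_5 .
\]
Since $\tau<1$, this bounds the $C^\tau(B_1)$ seminorm of $G^\xi$, and (a) follows.

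(b) We have $W\in\cS_\gamma(A,D)$, with $H$ replaced by $r^\gamma H$ in the middle condition of \eqref{mu}. Moreover, $|W|\le CA$ in $B_6$, and
\begin{equation}\label{critical}
r^\gamma\|W\|_\omega=\int\frac{|v(y)|\,dy}{(r+|y-x_0|)^{n+2s}}\le CA .
\end{equation}
It remains to apply \eqref{tail} to $w=W-\overline W$.
\end{proof}

\begin{lem}\label{pucci}
Let $v\in\cS_0(A,D)$ with $|v|\le A$ in $\R^n$, and suppose that $D$ contains a ball of radius $1$. Then $|\I(0,x)|\le CA$ in $D$, and hence $M^+v\ge-CA$ and $M^-v\le CA$ in $D$.
\end{lem}

\begin{proof}
Let $\varphi\ge0$ be a smooth bump of height $3A$ supported in that ball. Then $v+\varphi$ attains its global maximum at a point $x$ of the ball, and so $0\le\I(-\varphi,x)\le\I(0,x)+CA$. In the same way, $\I(0,x')\le CA$ at some point $x'$. The oscillation of $\I(0,\cdot)$ in $D$ is at most $A$.
\end{proof}

\subsection{Limits of blow-up sequences}

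The next lemma will be used in two settings. In both, $R_m\to\infty$.
\begin{itemize}
\item \emph{Interior:} $U_m=B_{R_m}$ and $U=\R^n$.
\item \emph{Boundary:} $U_m=\Omega_m\cap B_{R_m}$ and $U=\R^n_+$. Here $\Omega_m=\{d_m>0\}$ and $d_m=d(z_m+r_m\,\cdot)/r_m$, with $z_m\in\partial\Omega$ and $r_m\to0$. The coordinates are rotated so that the inner normal at $z_m$ is $e_n$. In this setting, $V_m$ is assumed to vanish outside $\Omega_m$.
\end{itemize}

\begin{lem}\label{compact}
Let $0\le q<2s$, and let $V_m\in C_c(\R^n)$ satisfy
\begin{equation}\label{growth}
\|V_m\|_{L^\infty(B_R)}\le CR^{1+q},\qquad\fint_{B_R}|\Delta_hV_m|\le CR^q\qquad\text{for } |h|\le1\le R .
\end{equation}
Suppose that $V_m$ solves in $U_m$ an equation $\I_m(V_m,x)=0$ of the form \eqref{I}-\eqref{mu}, and that for $x,x'\in U_m$
\begin{equation}\label{flatcoef}
|c^m_{ab}(x)-c^m_{ab}(x')|+\bigl(1+\|V_m\|_\omega\bigr)\|\mu^m_{ab}(x,\cdot)-\mu^m_{ab}(x',\cdot)\|_{L^\infty}\le\eps_m(1+|x-x'|),
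\end{equation}
where $\eps_m\to0$. Then a subsequence converges locally uniformly in $\R^n$ to a function $V$ that satisfies \eqref{growth} and, for every $h\in\R^n$,
\begin{equation}\label{inceq}
M^+\Delta_hV\ge0\ge M^-\Delta_hV\quad\text{in } U\cap(U-h).
\end{equation}
\end{lem}

\begin{proof}
Fix $S\ge4$ and $R\ge4S$, and let $\overline V_m=\chi(\cdot/R)V_m$. By \eqref{growth},
\begin{equation}\label{tailR}
\|\Delta_h(V_m-\overline V_m)\|_\omega\le C_SR^{q-2s}\qquad\text{for }|h|\le2S .
\end{equation}
Thus, by \eqref{tail} and \eqref{flatcoef}, $\overline V_m$ solves in $U_m\cap B_S$ an equation with the same kernels, and with coefficients $\bar c^{\,m}_{ab}$ whose oscillation is at most $C_S(R^{q-2s}+\eps_m)$. Lemma \ref{pucci} shows that $\inf_b\sup_a\bar c^{\,m}_{ab}$ is bounded, and that
\[
M^+\overline V_m\ge-C\quad\text{and}\quad M^-\overline V_m\le C\qquad\text{in }U_m\cap B_S,
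\]
with constants independent of $m$. By Theorem \ref{known}(a), the $V_m$ are equicontinuous on compact subsets of $U$.

In the boundary setting, let $\Psi=C_1\bigl(d_m^{s/2}+1-\chi(2x/S)\bigr)$. By Lemma \ref{barrier}, there is $\eps>0$ such that $M^+\Psi\le-C_1$ in $\{0<d_m<\eps\}\cap B_S$. For $C_1$ large we have $\Psi\ge|\overline V_m|$ outside this set, and hence also inside it. Thus $|V_m|\le C_1d_m^{s/2}$ in $B_{S/2}$. In both settings, a subsequence therefore converges locally uniformly in $\R^n$ to some $V$.

Next, take an open set $D\Subset U\cap B_S$ and a point $x_0\in D$. By Theorem \ref{known}(c), a subsequence of the translation invariant operators
\[
w\mapsto\inf_b\sup_a\bigl(L_{\mu^m_{ab}(x_0,\cdot)}w+\bar c^{\,m}_{ab}(x_0)\bigr)
\]
converges weakly to some $\I_\infty$. By \eqref{flatcoef}, the operators $w\mapsto\inf_b\sup_a(L^m_{ab}w+\bar c^{\,m}_{ab}(x_0))$ have the same weak limit in $D$. It follows that $\overline V=\chi(\cdot/R)V$ satisfies $|\I_\infty\overline V|\le C_SR^{q-2s}$ in $D$. By Theorem \ref{known}(b) and \eqref{tailR},
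\[
M^+\Delta_hV\ge-C_SR^{q-2s}\quad\text{and}\quad M^-\Delta_hV\le C_SR^{q-2s}\qquad\text{in }D\cap(D-h).
\]
We let $R\to\infty$. Since $S$ and $D$ are arbitrary, \eqref{inceq} follows.
\end{proof}

\subsection{The interior estimate}

The following is a version of \cite[Appendix II]{RS} for variable kernels.

\begin{prop}\label{interior}
Let $\tau\in[0,\gamma]$ and $0<\sigma\le s+\tau$, with $\sigma\ne1$. If $v\in\cS_\tau(A,B_1)$ and $\|v\|_{L^\infty}+[v]_\tau\le A$, then $\|v\|_{C^\sigma(B_{1/2})}\le CA$.
\end{prop}

\begin{proof}
Assume $A=1$. Let $e(x,r)$ be the distance in $L^\infty(B_r(x))$ from $v$ to the polynomials of degree at most $\lfloor\sigma\rfloor$, and let $P_{x,r}$ attain it. Put $\phi(x)=(1-|x|)/8$ and $N=2(n+4)/s_0$. It is enough to bound $\phi(x)^Nr^{-\sigma}e(x,r)$ for $x\in B_1$ and $r>0$.

Suppose that no such bound exists. By maximizing over $r\ge\eps$ up to a factor $2$, we find $v_m$, $x_m$ and $r_m$ with the following properties. Writing $\phi_m=\phi(x_m)$ and $\theta_m=r_m^{-\sigma}e_m(x_m,r_m)$, we have $\phi_m^N\theta_m\to\infty$ and
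\begin{equation}\label{campanato}
e_m(x,r)\le C\theta_mr^\sigma\qquad\text{for } x\in B_{4\phi_m}(x_m),\quad r\ge r_m .
\end{equation}
Since $e_m\le1$ and $\sigma<2$, we get $r_m^2=o(\phi_m^N)$, that is, $r_m^{s_0}=o(\phi_m^{n+4})$.

Let $P_m=P_{x_m,r_m}$. Comparing best approximations on balls of doubling radii, we obtain from \eqref{campanato} that
\[
\|P_m\|\le C\theta_m,\qquad |v_m-P_m|\le C\theta_m(r_m+|x-x_m|)^\sigma .
\]
When $\sigma>1$ we obtain also $|\nabla P_{x,r_m}-\nabla P_m|\le C\theta_m(r_m+|x-x_m|)^{\sigma-1}$ for $x\in B_{4\phi_m}(x_m)$. Set $\eta_m=\chi((\cdot-x_m)/\phi_m)$ and
\[
V_m(y)=\frac{\bigl(\eta_m(v_m-P_m)\bigr)(x_m+r_my)}{\theta_mr_m^\sigma}.
\]
These bounds, together with \eqref{campanato} for $r=r_m$, give
\[
|V_m(y)|\le C(1+|y|)^\sigma,\qquad |\Delta_hV_m(y)|\le C(1+|y|)^{q}\quad\text{for }|h|\le1,
\]
where $q=(\sigma-1)_+<\bar\alpha$. Thus \eqref{growth} holds.

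We now check \eqref{flatcoef}. By Lemma \ref{trunc}(a), and since $\|\eta_mP_m\|_{C^3}\le C\phi_m^{-3}\theta_m$,
\[
\eta_m(v_m-P_m)\in\cS_\tau\bigl(C\phi_m^{-n-4}\theta_m,\,B_{\phi_m/2}(x_m)\bigr).
\]
After rescaling, the $C^\tau$ seminorms of the $c_{ab}$ are at most $C\phi_m^{-n-4}r_m^{2s+\tau-\sigma}\le C\phi_m^{-n-4}r_m^{s_0}\to0$, in balls of radius $\phi_m/(2r_m)\to\infty$. The rescaled kernels have $C^\gamma$ seminorm at most $Hr_m^\gamma$ in $x$. Finally, $r_m^\gamma\|V_m\|_\omega\to0$, because $V_m$ is supported in $B_{1/r_m}$ and $\sigma-2s\le\gamma-s_0$.

Let $V$ be the limit given by Lemma \ref{compact}. Each $\Delta_hV$ satisfies \eqref{inceq} in $\R^n$ and grows at most like $|y|^q$. By Theorem \ref{known}(a) on large balls, it is constant. So $V$ is affine, and it is constant if $\sigma<1$. But each $V_m$ is at distance $1$ in $L^\infty(B_1)$ from the polynomials of degree at most $\lfloor\sigma\rfloor$. This is a contradiction.
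\end{proof}

\section{Integral estimates for increments}\label{sec-inc}

We fix an exponent $t$ with $\beta-\bar\alpha<t<\min\{1,\beta\}$. When $s\uparrow1$ we take $t\in(1+\gamma-\bar\alpha,1)$ independent of $s$. Since $\bar\alpha<s$,
\begin{equation}\label{t}
\gamma<t\qquad\text{and}\qquad p-t<s+\bar\alpha<2s .
\end{equation}
We also fix $\eta_*\in C^\infty_c(B_1)$ with $0\le\eta_*\le1$ and $\eta_*=1$ in $B_{7/8}$.

\begin{lem}\label{L1}
{\rm(a)} Let $\Omega'$ be the image of $\Omega$ under a translation and a dilation. Suppose that $v\in\cS_\gamma(A,\Omega'\cap B_1)$ vanishes in $B_1\setminus\Omega'$, and that $\|v\|_{L^\infty}+[v]_{(\gamma-\delta)_+}\le A$. Then
\[
\|\Delta_h(\eta_*v)\|_{L^1(\R^n)}\le CA|h|^t\qquad\text{for all }h,
\]
with $C$ independent of the translation and the dilation.

{\rm(b)} If $v\in\cS_\gamma(A,\Omega)$ vanishes outside $\Omega$ and $|v|\le A$, then $\|\Delta_hv\|_{L^1(\R^n)}\le CA|h|^t$.
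\end{lem}

\begin{proof}
Assume $A=1$, and let $\varrho=\min\{1,\dist(\cdot,\partial\Omega')\}$. The $\eps$-neighborhood of $\partial\Omega'$ meets any ball of radius $R$ in a set of measure at most $C\eps R^{n-1}$. Since $t<1$, this gives
\begin{equation}\label{rhoint}
\fint_{B_R(x)}\varrho^{-\tau}\le C\min\{1,R\}^{-\tau}\qquad\text{for all balls and all }\tau\in[0,t].
\end{equation}

Let $w\in\cS_\gamma(C,\Omega'\cap D)$ vanish outside $\Omega'$, with $|w|\le C$. Suppose that for some $\tau\in[0,t]$
\begin{equation}\label{Ptau}
|\Delta_hw(x)|\le C\bigl(|h|/\varrho(x)\bigr)^\tau\qquad\text{for all } x,h\in\R^n .
\end{equation}
Fix $c\in(0,\frac12)$. We claim that \eqref{Ptau} then holds with the exponent $\tau'=\min\{\tau+s_0,t\}$ at every $x$ such that $B_c(x)\subset D$.

Let $r=c\varrho(x)$. The claim is clear if $|h|\ge r/2$, and also if $x\notin\Omega'$. For $x\in\Omega'$, set $W=w(x+r\,\cdot)$. By \eqref{rhoint} and \eqref{Ptau},
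\[
\|\Delta_hW\|_\omega\le C\sum_{j\ge0}2^{-2sj}(r|h|)^\tau\fint_{B_{2^jr}(x)}\varrho^{-\tau}\le C|h|^\tau .
\]
Since $\tau'\le s+\min\{\tau,\gamma\}$, Proposition \ref{interior} bounds $W$ in $C^{\tau'}(B_{1/2})$. This proves the claim.

Starting from $\tau=0$, we reach $\tau=t$ after $J\le1+1/s_0$ steps. In (b) we take $w=v$ and $D=\R^n$ at each step. In (a) we choose cutoffs $\eta_0,\dots,\eta_J=\eta_*$ in $C^\infty_c(B_1)$, each equal to $1$ in a neighborhood of the support of the next. By Lemma \ref{trunc}(a), $\eta_jv\in\cS_\gamma(C,\Omega'\cap D_j)$ for some neighborhood $D_j$ of the support of $\eta_{j+1}$. So the claim, applied to $\eta_jv$, gives \eqref{Ptau} with the next exponent for $\eta_{j+1}v$, in all of $\R^n$. In both cases we conclude by integrating \eqref{Ptau}, with $\tau=t$, using \eqref{rhoint}.
\end{proof}

The next lemma shows that a growth bound on $v$ implies the corresponding bound on its increments, at all scales at once.

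\begin{lem}\label{scales}
Let $z\in\partial\Omega\cap B_{5/8}$ and $r\in(0,1]$. Suppose that $v\in\cS_\gamma(A,\Omega\cap B_{3/4})$ vanishes outside $\Omega$, and that for all $x$ and $h$
\[
|v(x)|\le A\min\{1,r+|x-z|\}^p,\qquad \|\Delta_hv\|_{L^1(\R^n)}\le A|h|^t .
\]
Then, with $C$ independent of $r$,
\[
\fint_{B_R(z)}|\Delta_hv|\le CAR^{p-t}|h|^t\qquad\text{for } R\ge r\text{ and }|h|\le R .
\]
\end{lem}

\begin{proof}
Assume $A=1$. Let $E$ be the least constant for which the conclusion holds. It is finite because $r>0$. For $R\ge1/32$ the conclusion follows from the hypothesis.

Let $r\le R<1/32$ and $W=(4R)^{-p}v(z+4R\,\cdot)$, and fix $\vartheta\in(\gamma/t,1)$. For $|h|\le1\le S$,
\[
\fint_{B_S}|\Delta_hW|\le CS^p\min\bigl\{1,E(|h|/S)^t\bigr\}\le CE^\vartheta S^{p-\vartheta t}|h|^{\vartheta t}.
\]
Since $p-\vartheta t<2s$, summing over dyadic $S$ gives $[W]_\gamma\le CE^\vartheta$. We apply Lemma \ref{trunc}(b), and then Lemma \ref{L1}(a) to $\overline W$. This yields
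\[
\fint_{B_{1/4}}|\Delta_hW|\le C(1+E^\vartheta)|h|^t\qquad\text{for }|h|\le1/4 .
\]
Scaling back, $E\le C(1+E^\vartheta)$, and therefore $E\le C$.
\end{proof}

\section{A Liouville theorem in $\R^n_+$}\label{sec-liou}

We need a variant of \cite[Theorem 1.4]{RS} in which only averages of increments are controlled. The reduction to one dimension is the same as there.

\begin{prop}\label{liouville}
Let $s\in[s_0,1]$ and $q<s+\bar\alpha$. Suppose that $V\in C(\R^n)$ vanishes outside $\R^n_+$, satisfies \eqref{inceq} with $U=\R^n_+$, and satisfies $\fint_{B_R}|\Delta_hV|\le CR^q$ for $|h|\le1\le R$. Then $V=P\,(x_n)^s_+$ for some affine function $P$.
\end{prop}

\begin{proof}
We may assume $q\ge s$. We first note that Theorem \ref{known}(d) remains valid under the weaker growth condition $\fint_{B_R}|w|\le CR^q$. Indeed, the positive and negative parts of $w$ satisfy $M^+w_\pm\ge0$ in all of $\R^n$. So Theorem \ref{known}(a), rescaled, gives the pointwise bound.

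If $h_n=0$, it follows that $\Delta_hV=k(h)(x_n)^s_+$. The function $k$ is continuous and additive, and thus linear. Writing $x=(x',x_n)$, we get
\[
V(x)=k(x')(x_n)^s_++\zeta(x_n).
\]
The increments of the first term have averages $O(R^s)$ on $B_R$. When $h_n\geq0$, they are annihilated in $\R^n_+$ by all $L\in\mathcal L_*$, by Lemma \ref{exact}(a); for $s=1$ they are affine there. So $\zeta(x_n)$ satisfies the same growth bound as $V$, and \eqref{inceq} for $h_n\ge0$.

Let $s<1$ and $\eps>0$. Let $\Pi_\eps$ be the bounded continuous function on $\R$ that equals $\Delta_\eps\zeta$ on $(-\infty,0]$ and is $s$-harmonic in $(0,\infty)$. By the Poisson formula for the half-line,
\[
\Pi_\eps(x)=\frac{\sin\pi s}\pi\int_0^\eps\frac{x^s\,\zeta(\eps-y)}{y^s(x+y)}\,dy=A_\eps x^{s-1}+O(\eps^{2-s})\qquad\text{as }\eps\to0,
\]
locally uniformly for $x>0$. The first paragraph applies to $(\Delta_\eps\zeta-\Pi_\eps)(x_n)$, so this function is a multiple of $(x_n)_+^s$. Hence $\Delta_\eps\zeta/\eps$ differs by $o(1)$ from an element of the span of $x^{s-1}$ and $x^s$. This span is closed in $\mathcal D'(0,\infty)$, so it contains $\zeta'$. The same is true for $s=1$, since $\Delta_\eps\zeta$ is then affine in $(0,\infty)$. As $\zeta(0)=0$, we conclude that $\zeta$ is a linear combination of $x_+^s$ and $x_+^{1+s}$.
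\end{proof}

\section{Boundary regularity}\label{sec-bdry}

Theorems \ref{main} and \ref{local} will both follow from the next statement. In it, the only link between the domain and the kernels is hypothesis \eqref{H}.

\begin{prop}\label{cond}
Let $u\in C(\R^n)\cap\cS_\gamma(1,\Omega\cap B_{3/4})$ vanish outside $\Omega$, with $|u|\le1$ and $\|\Delta_hu\|_{L^1(\R^n)}\le|h|^t$ for all $h$. Suppose that the operators in the equation of $u$ satisfy
\begin{equation}\label{H}
\|L_{ab}(Pd^s)\|_{C^\gamma(\Omega\cap B_{3/4})}\le C_1\|P\|\qquad\text{for all affine }P .
\end{equation}
Then $\|u/d^s\|_{C^\beta(\overline\Omega\cap B_{1/2})}\le C$, where $C$ depends also on $C_1$.
\end{prop}

\begin{proof}
Let $\mathcal P$ be the space of polynomials of degree at most $\lfloor\beta\rfloor$. By \eqref{H}, and since $d^s\in W^{1,1}(\R^n)$, each $v=u-Pd^s$ satisfies
\begin{equation}\label{vP}
v\in\cS_\gamma(A,\Omega\cap B_{3/4}),\qquad|v|\le A,\qquad\|\Delta_hv\|_{L^1}\le A|h|^t,\qquad\text{with } A=C(1+\|P\|).
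\end{equation}
For $z\in\partial\Omega\cap B_{5/8}$ and $r\le1$, let
\[
e(r)=\min_{P\in\mathcal P}\|u-Pd^s\|_{L^\infty(B_r(z))}\le1,
\]
and let $P_r$ be a minimizer. The ball $B_r(z)$ contains a ball of radius $cr$ in which $d\ge cr$. Therefore $\|P_r\|\le C$ for $r\ge\frac12$, while for $r\le\frac12$
\begin{equation}\label{telescope}
|(P_r-P_{2r})(z)|+r|\nabla(P_r-P_{2r})|\le Cr^{-s}e(2r).
\end{equation}

\emph{Step 1.} We claim that $e(r)\le Cr^p$. If not, there are $u_m$, $z_m$ and $r_m\to0$ such that
\[
\theta_m:=r_m^{-p}e_m(r_m)\to\infty\qquad\text{and}\qquad e_m(r)\le\min\{1,2\theta_mr^p\}\quad\text{for } r_m\le r\le1 .
\]
Let $P_m$ be the minimizer at scale $r_m$, and let $v_m=u_m-P_md^s$. Summing \eqref{telescope} over $r=2^jr_m$, we find
\[
\frac{\|P_m\|}{\theta_m}\le\frac C{\theta_m}+C\sum_{r}r^{-s-\lfloor\beta\rfloor}\min\{\theta_m^{-1},r^p\}\longrightarrow0,
\]
because $p>s+\lfloor\beta\rfloor$. Thus $v_m$ satisfies \eqref{vP} with a constant $A_m=o(\theta_m)$. Summing \eqref{telescope} only up to a radius $R\in[r_m,1]$ gives $\|v_m\|_{L^\infty(B_R(z_m))}\le C\theta_mR^p$. Altogether,
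\begin{equation}\label{vm}
|v_m(x)|\le C\theta_m\min\bigl\{A_m/\theta_m,\ (r_m+|x-z_m|)^p\bigr\}\qquad\text{in }\R^n .
\end{equation}

After a rotation, define
\[
V_m(x)=\frac{v_m(z_m+r_mx)}{\theta_mr_m^p}.
\]
By \eqref{vm} and Lemma \ref{scales}, we have $\|V_m\|_{L^\infty(B_R)}\le CR^p$ for $R\ge1$, and \eqref{growth} holds with $q=p-t$. In the equation of $V_m$, the $C^\gamma$ seminorms of the $c_{ab}$ are at most $A_m/\theta_m\to0$, and those of the kernels are at most $Hr_m^\gamma$. Moreover, by \eqref{vm} and the identity in \eqref{critical},
\[
r_m^\gamma\|V_m\|_\omega=\frac1{\theta_m}\int\frac{|v_m(y)|\,dy}{(r_m+|y-z_m|)^{n+2s}}\le C\int_0^\infty\min\Bigl\{\frac{A_m}{\theta_m},R^p\Bigr\}\frac{dR}{R^{1+2s}}\le C\Bigl(\frac{A_m}{\theta_m}\Bigr)^{\gamma/p}\longrightarrow0 .
\]
So \eqref{flatcoef} holds.

By \eqref{t}, Lemma \ref{compact} and Proposition \ref{liouville}, a subsequence of $V_m$ converges locally uniformly to $P\,(x_n)_+^s$, with $P$ affine. The growth bound $R^p$ forces $P\in\mathcal P$. Along a further subsequence, $d_m$ converges locally uniformly to a positive multiple of $(x_n)_+$. But by construction $V_m$ is at distance $1$ in $L^\infty(B_1)$ from $\{Pd_m^s:P\in\mathcal P\}$. This contradiction proves the claim.

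\emph{Step 2.} By Step 1 and \eqref{telescope}, $P_r$ has a limit $P^z$ as $r\to0$, and
\[
\|P^z\|\le C,\qquad |u-P^zd^s|\le C\min\{1,|x-z|\}^p\quad\text{in }\R^n .
\]
Let $x_0\in\Omega\cap B_{9/16}$ be close to $\partial\Omega$. Let $z$ be a nearest boundary point, $r=|x_0-z|/4$, and
\[
W=r^{-p}(u-P^zd^s)(x_0+r\,\cdot).
\]
Lemma \ref{scales} gives $\fint_{B_S}|\Delta_hW|\le CS^{p-t}|h|^t$ for $|h|\le1\le S$. Hence $[W]_\gamma\le C$, by \eqref{t}. Lemma \ref{trunc}(b) and Proposition \ref{interior}, with $\tau=\gamma$ and $\sigma=\beta$, now show that $\|W\|_{C^\beta(B_{1/2})}\le C$. Since $r^sd^{-s}(x_0+r\,\cdot)$ is bounded in $C^\beta(B_{1/2})$, we obtain
\[
\bigl\|(u/d^s-P^z)(x_0+r\,\cdot)\bigr\|_{C^\beta(B_{1/2})}\le Cr^\beta .
\]
It follows that $\|u/d^s\|_{C^\beta(B_{r/2}(x_0))}\le C$. Away from $\partial\Omega$, Proposition \ref{interior} gives the same bound in balls of fixed radius. Chains of such balls complete the proof.
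\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We absorb $f$ into the $c_{ab}$ and assume $C_0=1$. Comparison with multiples of $(R^2-|x|^2)^s_+$, where $\Omega\subset B_R$, gives $|u|\le C$. Lemma \ref{L1}(b) then gives $\|\Delta_hu\|_{L^1}\le C|h|^t$.

Since $\kappa>s$, we have $\beta_*>s$ even for $\delta=0$. So Proposition \ref{Lds} applies with $\delta=0$ and a small exponent in place of $\gamma$, and yields
\begin{equation}\label{Linf}
\|L_\mu(Pd^s)\|_{L^\infty(\Omega)}\le C\|\mu\|_{L^\infty}\|P\| .
\end{equation}
We use \eqref{Linf} with $\mu=\mu_{ab}(x,\cdot)-\mu_{ab}(x',\cdot)$, and Proposition \ref{Lds} with $\mu=\mu_{ab}(x,\cdot)$. Together they give \eqref{H} in all of $\Omega$. The theorem follows from Proposition \ref{cond}, by covering $\overline\Omega$ with finitely many balls of radius $\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We absorb $f$ into the $c_{ab}$ and normalize so that $C_0+\|u\|_{L^\infty}+[u]_{(\gamma-\delta)_+}\le1$. By Lemmas \ref{trunc}(a) and \ref{L1}(a), we may apply Proposition \ref{cond} to $\eta_*u/C$, once \eqref{H} is known. Under \eqref{star}, it is proved as above.

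If $d=(x_n)_+$ in $B_1$, then $w=Pd^s-P\,(x_n)^s_+$ vanishes in $B_1$, and $\|\nabla w\|_\omega\le C\|P\|$. By Lemma \ref{exact}(a),
\[
|\nabla L_\mu(Pd^s)|=|L_\mu\nabla w|\le C\|\mu\|_{L^\infty}\|P\|\quad\text{in }B^+_{3/4}.
\]
Together with \eqref{Linf}, this gives \eqref{H} without using \eqref{star}.
\end{proof}

\section{Counterexamples: proof of Theorem \ref{sharp}}\label{sec-sharp}

We choose a bounded domain whose defining function satisfies
\[
\rho(x)=x_n+\psi(x_1)\quad\text{in }B_2,\qquad \psi(x_1)=\begin{cases}(x_1)_+^{1+\kappa}&\text{if }\kappa<1,\\ x_1^2&\text{if }\kappa\ge1,\end{cases}
\]
with $\rho$ smooth in the second case. For positive $\mu$, let $u_\mu$ be the solution in the statement. It is continuous, and it solves the equation both in the viscosity sense and in the sense of distributions; see \cite{FR}.

Fix $\varphi\in C_c^\infty(\{-2<x_1<-1,\ 1<x_n<2\})$ with $\varphi\ge0$ and $\int\varphi=1$. For small $h>0$, let $\varphi_h=h^{-n}\varphi(\cdot/h)$ and
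\[
T_h(\mu,w)=\int\Delta_{he_n}w\ L_\mu\varphi_h\,dx .
\]
This is an average of increments of $L_\mu w$ at distance about $h$ from the origin. Since $|L_\mu\varphi_h|\le C\|\mu\|_{L^\infty}(h+|x|)^{-n-2s}$,
\begin{equation}\label{Th}
|T_h(\mu,w)|\le C\|\mu\|_{L^\infty}\sum_{R=2^jh,\ j\ge0}R^{-2s}\fint_{B_R}|\Delta_{he_n}w| .
\end{equation}

\begin{lem}\label{necessary}
If $u_\mu/d^s\in C^\beta(\overline\Omega)$, then $T_h(\mu,d^s)=O(h^\gamma)$ as $h\to0$.
\end{lem}

\begin{proof}
Write $u_\mu=gd^s$ with $g\in C^\beta(\R^n)$, and let $P$ be the Taylor polynomial of $g$ at $0$ of degree $\lfloor\beta\rfloor$. The domain contains a ball tangent to $\partial\Omega$ at $0$. Comparison with the explicit solution in that ball shows that $P(0)>0$.

Let $w=(g-P)d^s$ and $\tau=\min\{\beta,1\}>\gamma$. Using that $\fint_{B_R}|\nabla d^s|\le CR^{s-1}$, we find
\[
\fint_{B_R}|\Delta_{he_n}w|\le C\min\{1,R\}^{p-\tau}h^\tau\qquad\text{for }R\ge h .
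\]
So $T_h(\mu,w)=O(h^\gamma)$, by \eqref{Th}. Since $L_\mu u_\mu$ is constant in $\Omega$, we have $T_h(\mu,u_\mu)=0$. Hence $T_h(\mu,Pd^s)=O(h^\gamma)$. This proves the lemma when $\beta<1$.

When $\beta>1$ we have $\psi=x_1^2$, and it remains to show that $T_h(\mu,x_id^s)=O(h^\gamma)$. By Lemma \ref{exact}(a), we may replace $x_id^s$ by $w_i=x_i\bigl(d^s-(x_n)_+^s\bigr)$. For $R\le2$, integrating first in $x_n$ gives
\[
\int_{B_R}\bigl|(x_n+x_1^2)_+^{s-1}-(x_n)_+^{s-1}\bigr|\le CR^{n-1+2s}.
\]
Thus $\fint_{B_R}|\partial_nw_i|\le CR^{2s}$ for $R\le2$. For $R\ge2$ this average is at most $CR^s$. By \eqref{Th}, $T_h(\mu,w_i)=O(h|\log h|)$, which is enough since $\gamma<1$.
\end{proof}

\begin{lem}\label{lower}
There are even functions $\mu_h$, bounded in $C^\delta(S^{n-1})$, such that for small $h$
\[
|T_h(\mu_h,d^s)|\ge ch^{\gamma_*}-Ch .
\]
If $\kappa=2s+\delta<1$, the same holds with $h^{\gamma_*}|\log h|$ in place of $h^{\gamma_*}$.
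\end{lem}

\begin{proof}
Let $W=(x_n+\psi(x_1))_+^{s-1}$ in all of $\R^n$. The function $\partial_nd^s-sW$ vanishes in $B_2$ and has finite norm $\|\cdot\|_\omega$. Therefore
\[
T_h(\mu,d^s)=s\int_0^h\!\!\int\varphi_h(x)\,L_\mu W(x+\xi e_n)\,dx\,d\xi+O\bigl(h\|\mu\|_{L^\infty}\bigr).
\]
It is thus enough to bound $-L_{\mu_h}W(x)$ from below when $-2h\le x_1\le-h$ and $h\le x_n\le3h$. Below, $\xi_+^\delta$ means $\mathbf 1_{\{\xi>0\}}$ if $\delta=0$.

\emph{Case $\kappa<1$.} Take $\mu_h=(\theta_1\theta_n)_+^\delta$, and let $K$ be its kernel. The function $W-(x_n)_+^{s-1}$ vanishes in $\{x_1\le0\}$, and $K$ vanishes in $\{y_1>0>y_n\}$. By Lemma \ref{exact}(a),
\[
-L_{\mu_h}W(x)=\int_{\{y_1>0,\ y_n>0\}}\Bigl[(x_n+y_n)^{s-1}-\bigl(x_n+y_n+\psi(x_1+y_1)\bigr)^{s-1}\Bigr]K(y)\,dy .
\]
The integrand is nonnegative. For $r=2^{-j}h^{1/(1+\kappa)}\ge4h$, with $j\ge0$, consider the box
\[
r<y_1<2r,\qquad h<y_n<2h,\qquad |y_i|<r\quad(1<i<n).
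\]
In it, the bracket is at least $ch^{s-2}r^{1+\kappa}$, and $K\ge c(h/r)^\delta r^{-n-2s}$. These boxes are disjoint, so
\[
-L_{\mu_h}W(x)\ge\frac ch\sum_rh^{s+\delta}r^{\kappa-2s-\delta}.
\]
The term with $j=0$ equals $h^{\gamma_*}$. If $\kappa=2s+\delta$, all terms are equal, and there are at least $c|\log h|$ of them.

\emph{Case $\kappa\ge1$.} For $X\in[1,4]$ and $|Z|\le1$, let
\[
G(X,Z)={\rm PV}\!\!\int_\R\frac{(X+Z\tau+\tau^2)^{s-1}-X^{s-1}}{|\tau|^{1+2s}}\,d\tau .
\]
This function is continuous, and $G(X,0)<0$. Hence $G\le-c$ for $|Z|\le2\eps$, for some $\eps>0$. Let $r=\sqrt h$ and $\mu_h=(\eps r|\theta_1|-|\theta_n|)_+^\delta$. If $\mu_h(\theta)>0$, then
\[
W(x+r\tau\theta/\theta_1)=h^{s-1}(X+Z\tau+\tau^2)^{s-1},\qquad X=\frac{x_n+x_1^2}h,\quad Z=\frac{\theta_n/\theta_1+2x_1}r .
\]
For small $h$ we have $X\in[1,4]$ and $|Z|\le2\eps$. By \eqref{polar},
\[
-L_{\mu_h}W(x)\ge\frac ch\int_{S^{n-1}}\mu_h(\theta)|\theta_1|^{2s}\,d\theta\ge\frac ch\,r^{1+\delta}=ch^{\gamma_*-1}.\qedhere
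\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose that $u_\mu/d^s\in C^\beta(\overline\Omega)$ for all $\mu$ in a neighborhood of $1$ in the Banach space of even $C^\delta$ functions. By Lemma \ref{necessary} and the uniform boundedness principle,
\[
|T_h(\mu,d^s)|\le Ch^\gamma\|\mu\|_{C^\delta}\qquad\text{for all even $\mu$ and all small $h$}.
\]
Since \eqref{star} fails, either $\gamma_*<\gamma$, or $\gamma_*=\gamma$ and $\kappa=2s+\delta<1$. As $\gamma<1$, both cases contradict Lemma \ref{lower}.
\end{proof}

\section{Maximality of $\mathcal L_*$: proof of Theorem \ref{maximal}}\label{sec-max}

At the end of \cite[Section 2]{RS} it is conjectured that $\mathcal L_*$ is the largest scale invariant subclass of $\mathcal L_0$ whose elements annihilate all the functions $(x\cdot\nu)^s_+$ in their half-spaces. We first prove this, for each operator separately.

\begin{lem}\label{wiener}
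Let $L\in\mathcal L_0$. If $L(x\cdot\nu)^s_+=0$ in $\{x\cdot\nu>0\}$ for every $\nu\in S^{n-1}$, then $L\in\mathcal L_*$.
\end{lem}

\begin{proof}
Let $K$ be the kernel of $L$, and fix $\nu$. The integral of $K$ over the hyperplane $\{y\cdot\nu=r\}$ has the form $|r|^{-1-2s}F(\log|r|)$, with $F\in L^\infty(\R)$. Let
\[
g(r)=(1+r)^s+(1-r)^s_+-2,\qquad G(\xi)=e^{-2s\xi}g(e^\xi)\in L^1(\R).
\]
The hypothesis at the point $e^\zeta\nu$ says that $\int G(\xi)F(\xi+\zeta)\,d\xi=0$. This holds for all $\zeta\in\R$.

We compute the Fourier transform of $G$. For $-1<\alpha<\operatorname{Re}z<0$, Euler's Beta integral gives
\[
\int_0^\infty\bigl((1+r)^\alpha+(1-r)_+^\alpha\bigr)r^{-1-z}\,dr=B(-z,z-\alpha)+B(-z,1+\alpha).
\]
Continuing this identity analytically to $0<\operatorname{Re}z<2$ amounts to subtracting $2$ inside the parentheses. We may then continue in $\alpha$, up to $\alpha<\operatorname{Re}z$. Taking $\alpha=s$ and $z=2s+i\tau$ with $\tau\ne0$, and using the reflection formula, we get
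\[
\widehat G(\tau)=\int_0^\infty g(r)r^{-1-z}dr=\frac1\pi\,\Gamma(1+s)\Gamma(-z)\Gamma(z-s)\bigl(\sin\pi(s+i\tau)-\sin\pi s\bigr).
\]
The last factor has real part $\sin(\pi s)(\cosh\pi\tau-1)>0$. Thus $\widehat G(\tau)\ne0$ for $\tau\neq0$.

By Wiener's theorem \cite[Theorem 9.3]{Ru}, if the convolution of a bounded function with an integrable one vanishes, then the Fourier transform of the first is supported in the zero set of that of the second. So $\widehat F$ is supported at the origin. Hence $F$ is a bounded polynomial, that is, a constant.

It follows that the symbol $\int(1-\cos(\xi\cdot y))K(y)\,dy$ is homogeneous of degree $2s$. Since the symbol determines the kernel, $R^{n+2s}K(R\,\cdot)=K$ a.e., for each $R>0$. Therefore $L\in\mathcal L_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maximal}]
That (ii) implies (i) follows from Theorem \ref{main}, with $\delta=0$ and $\gamma$ small.

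Assume (i). Fix $\nu\in S^{n-1}$, and let $\I$ be either $M^+_{\mathcal L}$ or $M^-_{\mathcal L}$. We use coordinates in which $\nu=e_n$. By \cite[Proposition 2.7]{RS}, scale invariance implies that there is $\sigma\in(0,2s)$ such that $\varphi=(x_n)_+^\sigma$ solves $\I\varphi=0$ in $\R^n_+$. We will show that $\sigma=s$.

Take a bounded smooth domain with $B_4^+\subset\Omega\subset\R^n_+$. Let $u\in C(\R^n)$ be the solution of $\I u=-1$ in $\Omega$ that vanishes outside $\Omega$; see \cite[Chapter 3]{FR} for its existence. Testing with constants shows that $u>0$ in $\Omega$.

Let $\bar\varphi=\min\{\varphi,A\}$, with $A>\sup_\Omega\varphi$. Then $\I\bar\varphi\le M^+_{\mathcal L_0}(\bar\varphi-\varphi)\le-c<0$ in $\Omega$. Hence $u\le C\varphi$.

For a lower bound, let
\[
w=\bar\varphi-A\bigl(1-\chi(2x)\bigr)+C_1\chi\bigl(4(x-3e_n)\bigr).
\]
The last term vanishes near $B_1^+$, and it contributes at least $cC_1$ to every $L\in\mathcal L_0$ there. Thus $\I w\ge-C+cC_1\ge0$ in $B_1^+$, for $C_1$ large. Outside $B_1^+$, the function $w$ can be positive only in $B_{1/2}(3e_n)\Subset\Omega$. So $\eps w\le u$ outside $B_1^+$ for some $\eps>0$, and by comparison also in $B_1^+$. As $w=\varphi$ in $B_{1/2}$, we conclude that
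\[
\eps\,x_n^\sigma\le u\le Cx_n^\sigma\quad\text{in }B^+_{1/2}.
\]

So $u/d^s$ is comparable to $x_n^{\sigma-s}$ near the origin, and $|\sigma-s|<s$. Such a function can be $C^s$ only if $\sigma=s$. This applies to both extremal operators, and hence $L(x\cdot\nu)_+^s=0$ in $\{x\cdot\nu>0\}$ for all $L\in\mathcal L$ and all $\nu$. Lemma \ref{wiener} gives (ii).
\end{proof}

\end{document}
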